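\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\kk{{\mathbf k}}
\def\sE{{\mathscr E}}
\def\sO{{\mathscr O}}
\def\cb{{\bar c}}
\def\Hom{\operatorname{Hom}}
\def\Pf{\operatorname{Pf}}
\def\coker{\operatorname{coker}}
\def\Fr{\operatorname{Fr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{The $a$-number loci of plane curves in characteristic $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a family of curves in positive characteristic, the locus with $a$-number
$a$ is expected to have codimension $\binom{a+1}{2}$. For smooth plane
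curves of any degree $d$ in characteristic $2$, we determine which
$a$-numbers occur and compute the dimension of every such locus. The
possible values have gaps, and the expected dimension breaks down at
$d\sim 2(a/3)^{3/2}$. The proof converts the Cartier operator into a rank
$2$ bundle with canonical determinant on a plane curve of about half the
degree.
\end{abstract}
\maketitle

\section{Introduction}

The $a$-number of a smooth projective curve in characteristic $p$ is the
dimension of its space of exact regular differentials, that is, of the kernel
of the Cartier operator. Among principally polarized abelian varieties,
$a$-number $a$ occurs in codimension $\binom{a+1}{2}$ (see \cite{oort}), and
this is the expected codimension in a family of curves. As in Brill-Noether
theory, one then asks which of the loci are non-empty, what their dimensions
are, and whether they are irreducible. These questions are open for the
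moduli space of curves, although Pries \cite{pries} constructed families of
the expected dimension for $a\leq 3$, under restrictions on $p$. For
hyperelliptic curves the expectation is known to fail. Elkin and Pries
\cite{e-p} classified the possibilities in characteristic $2$, and Garton,
Thunder and Weir \cite{g-t-w} showed that in characteristic $3$ the non-empty
loci with $a>0$ have codimension $2a-1$.

Plane curves are thought to be more typical. Cais, Ellenberg and
Zureick-Brown \cite{c-e-z} proposed a model in which $a$-number $a$ has
probability of order $q^{-\binom{a+1}{2}}$ over ${\mathbb F}_q$, and their
experiments support it for plane curves. The general plane curve is ordinary
\cite{koblitz}, and $a$-numbers have been computed for special curves, such
as those of Fermat and Hurwitz \cite{m-s}. But to our knowledge there has
been no characteristic in which one knew, for all $d$, either the $a$-numbers
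of smooth plane curves of degree $d$ or the dimensions of the corresponding
loci. We answer both questions in characteristic $2$.

Fix $d\geq 4$, let $U_d$ be the space of ternary forms of degree $d$ defining
smooth curves over an algebraically closed field of characteristic $2$, and
let $U_{d,a}\subseteq U_d$ be the locus where the $a$-number equals $a$. The
locally exact differentials on such a curve $C$ form a theta characteristic
$\theta$, and the $a$-number is $h^0(\theta)$. Recording the negative twists
as well refines the $a$-number to a partition $\lambda$ of $a$, the
{\bf type} of $C$, defined by
\begin{equation}\label{eq:type}
h^0(C,\theta(-i))=\sum_j \max(\lambda_j-i,0)\qquad\text{for all } i\geq 0.
\end{equation}
For a partition $\lambda$ of $a$, let $\ell$ be the number of parts, $s$ the
number of parts which are at least $2$, and $\nu$ the number of pairs $(i,j)$
with $\lambda_i-\lambda_j\geq 2$. For $k\geq 1$ let $c_k$ be the number of
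parts equal to $k$, and put $c_0=d-2\ell$. We call $\lambda$
{\bf admissible} if
$$c_k\geq\min(2,c_{k+1})\qquad\text{for all } k\geq 0.$$

Our first theorem describes every stratum.

\begin{thm}\label{thm:types} The locus $U_\lambda\subseteq U_d$ of curves of
type $\lambda$ is non-empty if and only if $\lambda$ is admissible. In this
case it is irreducible and unirational, of codimension
$$u(\lambda):=\binom{\ell+1}{2}+s(d-2\ell)+\nu-(a-\ell).$$
In particular, the codimension of $U_{d,a}$ is the minimum of $u(\lambda)$
over the admissible partitions of $a$.
\end{thm}

The question of which $a$-numbers occur then has an answer in closed form.

\begin{cor}\label{cor:values} Put $n=\lfloor d/2\rfloor-1$, and write
$a=\binom{r+1}{2}+b$ with $0\leq b\leq r$. There is a smooth plane curve of
degree $d$ and $a$-number $a$ in characteristic $2$ if and only if either
$$r\leq n\quad\text{and}\quad b\leq\binom{n-r+1}{2},$$
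or $d$ is odd and $a=(d^2-1)/8$.
\end{cor}

Thus the possible values need not form an interval. For instance, a smooth
octic can have $a$-number $4$ or $6$, but not $5$.

We also locate the point at which the expected dimension fails, up to a term
of lower order.

\begin{thm}\label{thm:exp-dim} Suppose that $d\geq 2a+2$. Then $U_{d,a}$ has a
unirational irreducible component of codimension $\binom{a+1}{2}$. Moreover:
\begin{itemize}
\item[(i)] if $d>2(a/3)^{3/2}+2a$, it has no other component;
\item[(ii)] if $d\leq 2(a/3)^{3/2}$, it has a component of larger dimension.
\end{itemize}
\end{thm}

We begin the proofs by writing the equation of $C$ in terms of squares, so
that exact differentials become syzygies among four forms. The analogous step
for hyperelliptic curves in characteristic $3$ appears in \cite{g-t-w}. On the
curve cut out by one of the four forms, the other three define a rank $2$
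bundle with canonical determinant, and the syzygies are its sections. This is
the situation in which Bertram and Feinberg \cite{b-f} and Mukai \cite{mukai}
found the expected codimension $\binom{a+1}{2}$. Since the auxiliary curve
moves freely in the plane, the symplectic form on the bundle lets us
parametrize all of the data by an open subset of a space of alternating
matrices.

Such presentations of bundles are due to Beauville \cite{beauville} away from
characteristic $2$. They are closely related to the structure theory of
Buchsbaum and Eisenbud \cite{b-e} for Gorenstein ideals and almost complete
intersections of codimension $3$, whose numerical invariants were studied by
Diesel \cite{diesel} and by Ragusa and Zappal\`a \cite{r-z}. We prove the
statements we need directly. Refining Brill-Noether loci on plane curves by
splitting type, which is what \eqref{eq:type} amounts to, follows Larson and
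Vemulapalli \cite{l-v}.

\section{Preliminaries}\label{sec:prelims}

Let $\kk$ be an algebraically closed field of characteristic $2$, let
$S=\kk[x_1,x_2,x_3]$, and put $h(j)=\dim S_j$, so that $h(j)=0$ for $j<0$. Maps
of graded modules have degree $0$, and $L^\vee=\Hom_S(L,S)$. We write
$y_+=\max(y,0)$. All loci carry the reduced structure. A matrix is alternating
if it is symmetric with zero diagonal. If such a matrix $M$ is nonsingular,
then $M^{-1}$ is alternating, and the entries of $\Pf(M)M^{-1}$ are polynomials
in those of $M$.

For a smooth plane curve $C$, with absolute Frobenius $\Fr$, the line bundle
$\theta$ is the kernel of the Cartier operator $\Fr_*\omega_C\to\omega_C$. If
$\pi:C\to\PP^1$ is the projection from a point outside $C$, then
$\pi_*\theta\cong\bigoplus_j\sO(k_j-1)$, and the positive $k_j$ form the unique
partition satisfying \eqref{eq:type}. The loci $U_\lambda$ are locally closed
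by semicontinuity.

\begin{notn} If $d$ is even, write $d=2e$ and set $t=1$. If $d$ is odd, write
$d=2e+3$ and set $t=2$. Let $e'=e+2t-3$, so that
$$d-3=e+e'+t-3.$$
Let $V=S_e\oplus S_{e'}^3$, with elements $(A,B)$, where $B=(B_1,B_2,B_3)$.
Writing $\hat x_j=x_1x_2x_3/x_j$, set
$$f_{A,B}=\begin{cases}
A^2+\sum_j\hat x_jB_j^2 & \text{if $d$ is even,}\\
x_1x_2x_3A^2+\sum_j x_jB_j^2 & \text{if $d$ is odd.}
\end{cases}$$
\end{notn}

In monomial bases, the morphism $V\to S_d$ sending $(A,B)$ to $f_{A,B}$ squares
each coordinate. It is therefore a homeomorphism.

\begin{lem}\label{lem:syzygies} Suppose $f=f_{A,B}$ defines a smooth curve $C$.
For $i\geq 0$, the number $h^0(C,\theta(-i))$ is the dimension of the space of
syzygies $AH_0+\sum_jB_jH_j=0$ of degree $d-3-i$.
\end{lem}

\begin{proof} Every form $g$ is uniquely a sum $\sum_m m\,g_m^2$ over the
squarefree monomials $m$. Put $\tau(g)=g_{x_1x_2x_3}$. By the projection
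formula, $H^0(\theta(-i))$ is the kernel of the Cartier operator
$H^0(\omega_C(-2i))\to H^0(\omega_C(-i))$. Adjunction identifies these spaces
with $S_{d-3-2i}$ and $S_{d-3-i}$. The formula of St\"ohr and Voloch
\cite[Theorem 1.1]{s-v} says that, in affine coordinates, the Cartier operator
sends $\phi\,dx/f_y$ to $(\partial_x\partial_y(f\phi))^{1/2}dx/f_y$. In
homogeneous terms this is $\phi\mapsto\tau(f\phi)$.

Write $\phi=x_1x_2x_3H_0^2+\sum_jx_jH_j^2$ if $d$ is even, and
$\phi=H_0^2+\sum_j\hat x_jH_j^2$ if $d$ is odd. In both cases
$\tau(f\phi)=AH_0+\sum_jB_jH_j$, and $(H_j)\mapsto\phi$ is a semilinear
bijection.
\end{proof}

Let $Q\subseteq V$ be the open set where $A,B_1,B_2,B_3$ have no common zero in
$\PP^2$. The group $G$ of automorphisms of the graded module
$S(e)\oplus S(e')^3$ acts on $V$, preserving $Q$ and the number of syzygies in
each degree. The next lemma shows that smoothness places no further
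restriction on these numbers.

\begin{lem}\label{lem:smooth} If $f_{A,B}\in U_d$, then $(A,B)\in Q$.
Conversely, a general $G$-translate of any point of $Q$ defines a smooth curve.
\end{lem}

\begin{proof} Let $P=(v_1^2,v_2^2,v_3^2)\neq 0$. If $d$ is even, the partial
derivatives of $f_{A,B}$ at $P$ are the squares of the three expressions
$v_iB_j(P)+v_jB_i(P)$. If $d$ is odd, they are the squares of the
$B_l(P)+v_iv_jA(P)$, where $\{i,j,l\}=\{1,2,3\}$. Taking into account the value
of $f_{A,B}$ itself, we find that $P$ is a singular point exactly when
$(A,B)(P)$ is a multiple of
$$w=\begin{cases}(v_1v_2v_3;\,v_1,v_2,v_3)&\text{if $d$ is even,}\\
(1;\,v_2v_3,v_1v_3,v_1v_2)&\text{if $d$ is odd.}\end{cases}$$
This gives the first assertion.

Now fix $(A,B)\in Q$ and $P$. Elements of $G$ act by
$(A,B)\mapsto(\alpha A+z\cdot B,\,gB)$ for $d$ even, and by
$(A,B)\mapsto(\alpha A,\,gB+Az)$ for $d$ odd, where $\alpha\in\kk^*$,
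$g\in GL_3(\kk)$, and $z$ is a triple of linear forms. If $d$ is even and
$B(P)=0$, or $d$ is odd and $A(P)=0$, then no translate takes a value in
$\kk w$ at $P$. Otherwise, the value at $P$ is a surjective linear function of
$(\alpha,g,z)$ onto $\kk^4$, so it lies in $\kk w$ on a locus of codimension
$3$. Since $P$ varies in a surface, the lemma follows.
\end{proof}

Every point of $Q$ therefore has a type, determined by its syzygies. Let
$Q_\lambda\subseteq Q$ be the locus of type $\lambda$, and let
$Q_\lambda^*\subseteq Q_\lambda$ be the open subset where $A\neq 0$. By the two
lemmas, $U_\lambda$ is the homeomorphic image, under a morphism, of a dense
open subset of $Q_\lambda$. It is thus enough to prove Theorem \ref{thm:types}
for $Q_\lambda\subseteq V$.

\section{Symplectic bundles and alternating matrices}\label{sec:alt}

Let $(A,B)\in Q_\lambda^*$, and let $\Gamma\subseteq\PP^2$ be the curve $A=0$,
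which may be reducible or non-reduced. As $B$ has no zero on $\Gamma$, the
sequence
\begin{equation}\label{eq:bundle}
0\to\sO_\Gamma(-e'-t)\xrightarrow{\,B\,}\sO_\Gamma(-t)^3
\xrightarrow{\,\sigma_0\,}\sE\to 0
\end{equation}
defines a vector bundle of rank $2$. Let $\widehat B$ be the alternating
$3\times 3$ matrix whose $(i,j)$ entry is $B_l$ for $\{i,j,l\}=\{1,2,3\}$. At
each point of $\Gamma$ its kernel is spanned by $B$. It therefore induces a
symplectic form on $\sE$ with values in
$\sO_\Gamma(e'-2t)=\sO_\Gamma(e-3)=\omega_\Gamma$.

Put $E=\bigoplus_iH^0(\sE(i))$. This is a finitely generated graded $S$-module
of depth $2$, and hence of projective dimension $1$. For any partition
$\lambda$, set $\cb_0=2e-2\ell$ and $\cb_k=\cb_{-k}=c_k$ for $k\geq 1$. Note
that $\sum_{k\in\ZZ}\cb_k=2e$ and $c_0=\cb_0+3(t-1)$.

\begin{lem}\label{lem:hilbert} For every integer $i$, we have
$\dim E_i=\sum_{k\in\ZZ}\cb_k(k+i)_+$.
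\end{lem}

\begin{proof} Dualizing \eqref{eq:bundle} and using the symplectic form, we
identify $\sE$ with the kernel of
$B^T:\sO_\Gamma(e+t-3)^3\to\sO_\Gamma(d-3)$. We have
$H^0(\sO_\Gamma(j))=(S/A)_j$ for all $j$, and $e+t-3<e$. So for $i\geq 0$ the
space $E_{-i}$ is the space of syzygies in Lemma \ref{lem:syzygies}, and has
dimension $\sum_j(\lambda_j-i)_+$. Serre duality gives
$h^1(\sE(i))=h^0(\sE(-i))$ for all $i$, and hence $\chi(\sE(i))=2ei$. Thus
\begin{equation}\label{eq:positive}
\dim E_i=2ei+\sum_j(\lambda_j-i)_+\qquad\text{for } i\geq 0.
\end{equation}
Both expressions agree with the stated one.
\end{proof}

\begin{defn} Let $L=\bigoplus_iS(-d_i)$ be a graded free module of finite rank.
For $k\geq 0$, we say that an index $i$ is {\bf low of level $k$} if $d_i=1-k$,
and {\bf high of level $k$} if $d_i=2+k$. Let $p_k$ and $q_k$ be the numbers of
low and high indices of level $k$. We say that $L$ is {\bf adapted} to
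$\lambda$ if
$$p_k-q_k=\cb_k-\cb_{k+1}\qquad\text{for all } k\geq 0.$$
\end{defn}

Writing $p_{\geq k}=\sum_{l\geq k}p_l$, and similarly for $q$, this says that
$p_{\geq k}-q_{\geq k}=\cb_k$. The Hilbert series in Lemma \ref{lem:hilbert} is
$(1-T)^{-3}\sum_{k\in\ZZ}(\cb_k-\cb_{k+1})T^{1-k}$. So $L$ is adapted exactly
when this series is the Hilbert series of $L$ minus that of $L^\vee(-3)$.

The $(i,j)$ entry of a map $M:L^\vee(-3)\to L$ has degree $3-d_i-d_j$. This is
positive for two low indices and negative for two high indices. For a low index
of level $k$ and a high index of level $l$, it is $k-l$. If $L$ is adapted,
then $\det M$ has degree $\sum_{k\geq 0}(2k+1)(p_k-q_k)=2e$.

\begin{defn} For $L$ adapted to $\lambda$, let $X_L$ be the set of tuples
$(\mu,M,\sigma,W)$, where:
\begin{itemize}
\item[(i)] $\mu\in\kk^*$, and $M:L^\vee(-3)\to L$ is alternating with
$\det M\neq 0$;
\item[(ii)] $\sigma:S(-t)^3\to L$ is such that the matrix $(M\,|\,\sigma)$ is
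surjective at every point of $\PP^2$;
\item[(iii)] $W$ is an alternating $3\times 3$ matrix with entries in
$S_{2t-3}$.
\end{itemize}
This is an open subset of a vector space. Define a morphism $\Phi_L:X_L\to V$
by
\begin{equation}\label{eq:phi}
A=\mu\Pf(M),\qquad \widehat B=A\,(W+\sigma^TM^{-1}\sigma).
\end{equation}
\end{defn}

\begin{prop}\label{prop:image} The image of $\Phi_L$ lies in $Q_\lambda^*$. If
$\Phi_L(\mu,M,\sigma,W)=(A,B)$, there is a unique isomorphism $\coker M\to E$
carrying $\sigma$ to $\sigma_0$, and under it the symplectic form is induced by
$AM^{-1}$.
\end{prop}

\begin{proof} At a point of $\Gamma$, the corank of $M$ is positive and even,
and it is at most $3$ by (ii). So it equals $2$. Over the local ring of $\PP^2$
at this point, $M$ is then congruent to the direct sum of an invertible matrix
and $\left(\begin{smallmatrix}0&\alpha\\ \alpha&0\end{smallmatrix}\right)$,
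where $\alpha$ is a local equation of $\Gamma$. Thus the sheaf cokernel of $M$
is a rank $2$ bundle on $\Gamma$, on which $AM^{-1}$ induces a symplectic form.

The three columns of $\sigma$ generate this bundle, and by \eqref{eq:phi} their
pairings are the restrictions of the $B_j$. It follows that $B$ has no zero on
$\Gamma$, and that it generates the relations among the three sections. This
identifies the bundle with $\sE$, in the only way compatible with $\sigma$ and
$\sigma_0$, and the forms agree because they agree on generators. Finally, line
bundles on $\PP^2$ have no $H^1$, so the module $\coker M$ is $E$. Since $L$ is
adapted to $\lambda$, the Hilbert function of $E$ shows that the type is
$\lambda$.
\end{proof}

We next reverse the construction. Fix $(A,B)\in Q_\lambda^*$. Dividing the
symplectic form by $A$ gives an alternating pairing
$\langle\,,\rangle:E\times E\to(A^{-1}S/S)(-3)$. Given a surjection $g:L\to E$
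from a graded free module with basis $(\varepsilon_i)$, a {\bf lift} of the
pairing is an alternating matrix $N$ with $N_{ij}\in(A^{-1}S)_{d_i+d_j-3}$
representing $\langle g\varepsilon_i,g\varepsilon_j\rangle$. Lifts exist,
because one may choose the entries with $i<j$ separately. They form an affine
space of dimension $\sum_{i<j}h(d_i+d_j-3)$.

\begin{lem}\label{lem:presentation} Suppose either that $g$ is given by a
minimal set of generators, or that $L$ is adapted to $\lambda$ and
$\det N\neq 0$. Then $N$ is nonsingular, $M=N^{-1}$ has entries in $S$, and
$$0\to L^\vee(-3)\xrightarrow{\,M\,}L\xrightarrow{\,g\,}E\to 0$$
is exact. In particular, $L$ is adapted to $\lambda$. For every $\sigma$ with
$g\sigma=\sigma_0$, there are unique $\mu$ and $W$ such that $(\mu,M,\sigma,W)$
lies in $\Phi_L^{-1}(A,B)$.
\end{lem}

\begin{proof} Let $D:L_1\to L$ be the kernel of $g$. Then $L_1$ is free, and
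$D$ becomes invertible over $S[A^{-1}]$. A homomorphism $E\to S[A^{-1}]/S$ is
given by a vector $\phi\in L^\vee[A^{-1}]$ with $D^T\phi\in L_1^\vee$, taken
modulo $L^\vee$. Thus $\phi\mapsto D^T\phi$ identifies the module of such
homomorphisms with $\coker D^T$. On the other hand, they all take values in
$A^{-1}S/S=\bigoplus_jH^0(\sO_\Gamma(e+j))$, and so are the same as maps from
$\sE$ to twists of $\sO_\Gamma$. As the form on $\sE$ is nondegenerate, we see
that
$$\Psi=D^TN:L\to L_1^\vee(-3)$$
has entries in $S$ and induces an isomorphism $E\to(\coker D^T)(-3)$.

We claim that $\Psi$ is an isomorphism. In the minimal case, the entries of $D$
lie in $(x_1,x_2,x_3)$, so $\Psi$ is surjective by Nakayama's lemma, and its
source and target have the same rank. In the other case, comparing Hilbert
series gives $L_1\cong L^\vee(-3)$, so that $\det\Psi$ is a non-zero form of
degree $0$. This proves the claim. Hence $M=\Psi^{-1}D^T$ has entries in $S$,
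and $M=M^T=D(\Psi^T)^{-1}$ has the same image as $D$.

Since $\sE$ is locally isomorphic to $\sO_\Gamma^2$, the forms $\det M$ and
$A^2$ agree up to a scalar, which determines $\mu$. The matrix
$W=\widehat B/A-\sigma^TN\sigma$ has entries in $S$ by the definition of the
pairing. Finally, $(M\,|\,\sigma)$ is everywhere surjective because $\sigma_0$
generates $\sE$.
\end{proof}

\begin{cor}\label{cor:irred} If $Q_\lambda^*$ is non-empty, then
$\Phi_L(X_L)=Q_\lambda^*$ for some $L$ adapted to $\lambda$. In particular,
$Q_\lambda^*$ is irreducible and unirational.
\end{cor}

\begin{proof} Each point of $Q_\lambda^*$ comes from a minimal presentation.
There we have $p_k\leq\dim E_{1-k}$, a bound which depends only on $\lambda$
and vanishes for large $k$. Let $L$ be the adapted module with
$p_k=\dim E_{1-k}$ for all $k$. It is obtained from each of the minimal ones by
adding pairs consisting of a low and a high index of the same level. On each
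pair, extend $M$ by
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma$ by
zero. This leaves \eqref{eq:phi} unchanged.
\end{proof}

\section{Non-emptiness and dimension}\label{sec:count}

We first decide when the parameter spaces are non-empty.

\begin{prop}\label{prop:exist} The locus $Q_\lambda^*$ is non-empty if and only
if $\cb_0\geq 0$ and $\cb_k\geq\min(2,\cb_{k+1})$ for all $k\geq t-1$.
\end{prop}

\begin{proof} Given a point of $Q_\lambda^*$, take a minimal presentation $M$.
Its entries of degree $0$ vanish. So the non-zero entries in the high rows of
level at least $k$ lie in the low columns of level at least $k+1$, and form a
block $R_k$ of size $q_{\geq k}\times p_{\geq k+1}$. As $M$ is nonsingular,
$q_{\geq 0}\leq p_{\geq 1}$, and so $\cb_0\geq 0$.

Suppose that $k\geq t-1$ and $\cb_k<\cb_{k+1}$. Then $q_k>0$. The rows of $R_k$
correspond to generators of degree greater than $t$, so $\sigma$ vanishes in
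these rows, and $R_k$ must be surjective at every point of $\PP^2$. Its maximal
minors therefore generate a proper ideal of height $3$. But a proper ideal of
maximal minors of a $q\times p$ matrix with $q\leq p$ has height at most
$p-q+1$ \cite{e-n}. Hence $\cb_k\geq p_{\geq k+1}-q_{\geq k}\geq 2$.

Conversely, assume the inequalities, and take the adapted $L$ with $p_kq_k=0$
for all $k$. Since $p_{\geq k}-q_{\geq k}=\cb_k\geq 0$, we can match the high
indices with distinct low indices of at least the same level, working down from
the top level. There remain $\cb_0$ low indices, an even number, and we pair
them arbitrarily. Placing non-zero forms in the matched positions gives a
nonsingular alternating matrix. So a general $M$ is nonsingular.

It remains to show that a general $(M\,|\,\sigma)$ is everywhere surjective.
Evaluation at a point maps the vector space of pairs $(M,\sigma)$ onto the
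space of scalar pairs, with $M$ alternating, whose entries vanish in the
positions of negative degree. It suffices to show that the non-surjective
scalar pairs have codimension at least $3$. For such a pair there is a vector
$y\neq 0$ with $My=0$ and $\sigma^Ty=0$. We stratify the projective space of
such $y$, and check that on each stratum the number of independent linear
conditions imposed by $y$ exceeds the dimension by at least $3$.

First suppose that $y$ has a non-zero low coordinate. Let $k$ be the greatest
level of such a coordinate, attained at $i_0$. The stratum has dimension
$p_{\geq 0}-p_{\geq k+1}+q_{\geq 0}-1$. Consider the equations $(My)_j=0$,
where $j\neq i_0$ is either low, or high of level at most $k$. Each involves
the free entry $M_{ji_0}$, which occurs in none of the others. Together with
$\sigma^Ty=0$, they give $p_{\geq 0}-1+q_{\geq 0}-q_{\geq k+1}+3$ independent
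conditions. The excess is $\cb_{k+1}+3\geq 3$.

Now suppose that $y$ is supported on the high indices, and let $k$ be the least
level in its support. The stratum has dimension $q_{\geq k}-1$, and the low
rows of level at least $k$ give $p_{\geq k}$ independent conditions. The excess
is $\cb_k+1$. Since $q_k>0$, we have $p_k=0$ and $\cb_k<\cb_{k+1}$. If
$k\geq t-1$, this gives $\cb_k\geq 2$, as required. Otherwise $t=2$ and $k=0$.
The entries of $\sigma$ in the high rows of level $0$ are then free, and
$\sigma^Ty=0$ supplies three more conditions.

Thus $X_L$ is non-empty, and so is $Q_\lambda^*$ by Proposition
\ref{prop:image}.
\end{proof}

The dimension is obtained from the fibers of $\Phi_L$.

\begin{prop}\label{prop:codim} If $Q_\lambda^*$ is non-empty, it has
codimension $u(\lambda)$ in $V$.
\end{prop}

\begin{proof} Take $L$ as in Corollary \ref{cor:irred}. Then
$$\dim X_L=1+\sum_{i<j}h(3-d_i-d_j)+3\dim L_t+3h(2t-3).$$
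Fix $(A,B)\in Q_\lambda^*$, and let $Y$ be the variety of triples
$(g,N,\sigma)$, where $g:L\to E$ is surjective, $N$ is a nonsingular lift of
the pairing, and $g\sigma=\sigma_0$. Lemma \ref{lem:presentation} gives a
morphism $Y\to\Phi_L^{-1}(A,B)$, which is bijective by Proposition
\ref{prop:image}. In particular $Y$ is non-empty. It is open in an affine
bundle over an open subset of $\bigoplus_iE_{d_i}$, so
$$\dim Y=\sum_i\dim E_{d_i}+\sum_{i<j}h(d_i+d_j-3)+3(\dim L_t-\dim E_t).$$
Put $z_i=\frac32-d_i$. The presentation of $E$ gives
$\dim E_{d_i}=\sum_j\bigl(h(z_j-z_i)-h(-z_i-z_j)\bigr)$. Subtracting, we obtain
\begin{equation}\label{eq:dim}
\dim Q_\lambda^*=1+3h(2t-3)+3\dim E_t+\Sigma_1-\Sigma_2,
\end{equation}
where, with $\rho(j)=h(j)+h(-j)$,
$$\Sigma_1=\frac12\sum_{i,j}\bigl(\rho(z_i+z_j)-\rho(z_i-z_j)\bigr),\qquad
\Sigma_2=\frac12\sum_i\bigl(h(2z_i)-h(-2z_i)\bigr).$$

Low and high indices of level $k$ have $z_i=k+\frac12$ and $z_i=-k-\frac12$
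respectively. For any odd function $\psi$, summation by parts therefore gives
\begin{equation}\label{eq:parts}
\sum_i\psi(z_i)=\frac12\sum_{k\in\ZZ}\cb_k
\bigl(\psi(k+\tfrac12)-\psi(k-\tfrac12)\bigr).
\end{equation}
The summand of $\Sigma_1$ is odd in each variable. The second difference
$\rho(j+1)-2\rho(j)+\rho(j-1)$ equals $2$ for $|j|\leq 1$, and $1$ otherwise.
Applying \eqref{eq:parts} twice and using $\cb_{-k}=\cb_k$, we get
$$\Sigma_1=\frac14\Bigl(2(2e)^2-\sum_{|k+l|\geq 2}\cb_k\cb_l\Bigr)
=2e^2-\frac12\sum_{k+l\geq 2}\cb_k\cb_l
=2e^2-\frac{\ell^2}{2}-s\cb_0-\nu.$$
For $\Sigma_2$, the difference in \eqref{eq:parts} is $6$ when $k=0$, and
$4|k|+3$ otherwise. Hence
$$\Sigma_2=\frac12(3\cb_0+4a+3\ell)=3e+2a-\frac{3\ell}{2}.$$

By \eqref{eq:positive} we have $\dim E_t=2et+a-\ell-(t-1)s$. One also checks,
for $t=1$ and $t=2$, that
$$\dim V=h(e)+3h(e')=1+3h(2t-3)+6et+2e^2-3e.$$
Substituting in \eqref{eq:dim}, the codimension is
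$$\frac{\ell^2+3\ell}{2}+s\bigl(\cb_0+3(t-1)\bigr)+\nu-a=u(\lambda).\qedhere$$
\end{proof}

\section{Expected dimensions of $a$-number loci}\label{sec:main}

It remains to account for the case $A=0$, and to compare the strata with a given
$a$-number.

\begin{proof}[Proof of Theorem \ref{thm:types}] As explained in
\S\ref{sec:prelims}, we may work with $Q_\lambda$.

Suppose $d$ is even. A general $G$-translate of any point of $Q$ has $A\neq 0$,
so $Q_\lambda^*$ is dense in $Q_\lambda$. We have $\cb_k=c_k$ for all
$k\geq 0$, and the condition of Proposition \ref{prop:exist} is admissibility.
The theorem follows from Corollary \ref{cor:irred} and Proposition
\ref{prop:codim}.

Suppose $d=2m+1$. Now $c_0=\cb_0+3$, so $Q_\lambda^*$ is non-empty exactly when
$\lambda$ is admissible and $c_0\geq 3$. Any other admissible partition has
$c_0=1$, which forces $\lambda=(m,m-1,\dots,1)$. At a point of $Q$ with $A=0$,
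the $B_j$ form a regular sequence of forms of degree $m$, and have no syzygies
of degree at most $d-3=2m-2$. The syzygies in Lemma \ref{lem:syzygies} are then
given by an arbitrary $H_0\in S_{m-1-i}$, so the type is $(m,m-1,\dots,1)$.

Hence $Q_\lambda=Q_\lambda^*$ for all other types, and we conclude as before.
For the remaining type, $Q_\lambda$ is a non-empty open subset of the linear
space $A=0$. Its codimension is $h(m-1)=\binom{m+1}{2}$, which agrees with
$$u(\lambda)=\binom{m+1}{2}+(m-1)+\binom{m-1}{2}-\binom{m}{2}.\qedhere$$
\end{proof}

Call a partition {\bf gap-free} if every positive integer less than its largest
part is also a part. The $i$th smallest part of such a partition is at most
$i$. Admissible partitions are gap-free.

\begin{proof}[Proof of Corollary \ref{cor:values}] The type $(m,\dots,1)$ for
$d=2m+1$ gives $a=(d^2-1)/8$. The other admissible partitions have $c_0\geq 2$,
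that is, $\ell\leq n$. They are exactly the unions of $(j,j-1,\dots,1)$, for
some $0\leq j\leq n$, with a gap-free partition $\lambda'$ having at most $n-j$
parts, each at most $j$.

Suppose $r\leq n$ and $b\leq\binom{n-r+1}{2}$. Then $b$ is a sum of distinct
integers between $1$ and $n-r$. The conjugate partition $\lambda'$ is gap-free
with at most $n-r$ parts, each at most $b\leq r$. Taking $j=r$ realizes $a$.

Conversely, suppose $a$ arises from $j$ and $\lambda'$. Then
$\binom{j+1}{2}\leq a\leq\binom{n+1}{2}$, so $j\leq r\leq n$, and
\begin{align*}
a&\leq\binom{j+1}{2}+\sum_{i=1}^{n-j}\min(i,j)
\leq\binom{j+1}{2}+(r-j)j+\binom{n-r+1}{2}\\
&\leq\binom{r+1}{2}+\binom{n-r+1}{2}.\qedhere
\end{align*}
\end{proof}

To deduce irreducibility, we need to know that strata which are too small
cannot be components. This is the following standard bound.

\begin{lem}\label{lem:lagrangian} Every irreducible component of $U_{d,a}$ has
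codimension at most $\binom{a+1}{2}$ in $U_d$.
\end{lem}

\begin{proof} Cup product is a symplectic form on the first de Rham cohomology
bundle of the universal curve. (It is alternating, and not merely symmetric,
because the family lifts to a smooth base over $\ZZ$.) The Hodge and conjugate
filtrations give two Lagrangian subbundles, whose intersection at $C$ is the
space of exact regular differentials.

For two Lagrangian subbundles of a symplectic bundle on a smooth variety $X$,
every component of the scheme of $a$-dimensional subspaces contained in both
has dimension at least $\dim X-\binom{a+1}{2}$. This is the estimate of
\cite{b-f} and \cite{mukai}, and a proof valid in every characteristic is given
by Osserman \cite[Corollary 3.7]{osserman}. Over the open subset of $U_d$ where
the $a$-number is at most $a$, this scheme is proper and maps bijectively onto
$U_{d,a}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exp-dim}] As $d\geq 2a+2$, the
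partition $(1^a)$ is admissible, and $u(1^a)=\binom{a+1}{2}$. Its stratum is
open in $U_{d,a}$, being defined by $h^0(\theta(-1))=0$. Its closure in
$U_{d,a}$ is the asserted component.

Let $\lambda$ be any other admissible partition of $a$, so that $s\geq 1$. Put
$w=a-\ell$ and $y=w/s$. Since
$\binom{a+1}{2}-\binom{\ell+1}{2}=wa-\binom{w}{2}$, we have
\begin{equation}\label{eq:excess}
u(\lambda)-\binom{a+1}{2}=s\,(d-\delta),\quad\text{where}\quad
\delta=y\Bigl(a-\frac w2+\frac32\Bigr)+2\ell-\frac{\nu}{s}.
\end{equation}
Put $\eta=\sqrt{a/3}$. We will use the identity
\begin{equation}\label{eq:cubic}
y(a-y^2)=2\eta^3-(\eta-y)^2(2\eta+y).
\end{equation}

For (i), note that $w=\sum_j(\lambda_j-1)$ lies between $s$ and
$\binom{s+1}{2}$, because $\lambda$ is gap-free. So $y\geq 1$ and $s\geq 2y-1$,
which gives $w\geq y(2y-1)$. Substituting this and $\ell=a-w$ in
\eqref{eq:excess}, we find
$$\delta\leq y(a-y^2)+2a-\tfrac72\,y(y-1)\leq 2\eta^3+2a<d.$$
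Thus every stratum other than that of $(1^a)$ has codimension greater than
$\binom{a+1}{2}$. By Lemma \ref{lem:lagrangian}, none of them is dense in a
component of $U_{d,a}$.

For (ii), the hypotheses force $\eta>1$. Choose $y\in\frac12\ZZ$ with
$\eta-\frac12<y\leq\eta$, and put $s=2y-1\geq 1$. Let $\lambda$ have the parts
$s+1,s,\dots,2$, and all remaining parts equal to $1$. Then
$w=y(2y-1)\leq 2y^2$, so $\ell\geq\eta^2$, and the number of parts equal to $1$
is $\ell-s\geq(\eta-1)^2>0$. Also $c_0\geq d-2a\geq 2$, so $\lambda$ is
admissible. Using $\nu\leq s\ell$ and \eqref{eq:cubic}, we get
$$\delta\geq y(a-y^2)+\ell\geq 2\eta^3-\tfrac34\eta+\eta^2>2\eta^3\geq d.$$
Hence $u(\lambda)<\binom{a+1}{2}$.
\end{proof}

\section{Further discussion}

Gaps, reducibility and excess dimension all appear in low degree, where they
can be seen directly in terms of the forms $A$ and $B_j$.

\begin{ex} For $d\leq 9$, Corollary \ref{cor:values} gives the following
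$a$-numbers.
$$\begin{array}{c|l@{\qquad}c|l}
d&a&d&a\\ \hline
4&0,1&7&0,1,2,3,6\\
5&0,1,3&8&0,1,2,3,4,6\\
6&0,1,2,3&9&0,1,2,3,4,6,10
\end{array}$$
In odd degree, the largest value is attained exactly by the smooth curves of
the form $\sum_jx_jB_j^2=0$, which include the Fermat curve. A smooth sextic
has $a$-number $3$ exactly when the three conics $B_j$ are linearly dependent.
This happens in codimension $u(2,1)=4$, while the expected codimension is $6$.
\end{ex}

\begin{ex} For $d=8$, the admissible types are
$$\varnothing,\quad(1),\quad(1,1),\quad(1,1,1),\quad(2,1),\quad(2,1,1),
\quad(3,2,1),$$
of codimensions $0,1,3,6,6,7,8$. So $U_{8,3}$ has exactly two components, both
of the expected dimension. On the component of type $(2,1)$, the quartic $A$
generically lies in the ideal of the three cubics $B_j$, which is $15-9=6$
conditions. As $2(a/3)^{3/2}+2a=8$ for $a=3$, the strict inequality in Theorem
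\ref{thm:exp-dim}(i) is needed.
\end{ex}

\begin{rem} For $d$ even and $\mu=1$, the parametrization \eqref{eq:phi} can be
written as
$$f_{A,B}=\det\bigl(M+\sigma\operatorname{diag}(x_1,x_2,x_3)\,\sigma^T\bigr).$$
Indeed, the right side is
$A^2\det(I+\operatorname{diag}(x_1,x_2,x_3)\widehat B/A)$, and one expands in
principal minors. For the empty partition and a minimal presentation, this is a
symmetric matrix of linear forms. We recover the existence of symmetric
determinantal representations for ordinary curves of even degree, which is part
of a result of Ishitsuka and Ito \cite{i-i}.
\end{rem}

The loci $U_{d,a}$ are defined over ${\mathbb F}_2$. By the Lang-Weil
estimates, in the range of Theorem \ref{thm:exp-dim}(i) the proportion of
smooth plane curves of degree $d$ over ${\mathbb F}_q$ with $a$-number $a$ is
asymptotic to $q^{-\binom{a+1}{2}}$, as $q$ tends to infinity through powers of
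$2$. This agrees with the model of \cite{c-e-z}. In the range of Theorem
\ref{thm:exp-dim}(ii), the proportion is of strictly larger order.

Two questions are left open. We have not determined the closure relations among
the $U_\lambda$, so that although we know the dimension of every $U_{d,a}$, we
do not have a general list of its components. And our results are confined to
characteristic $2$. For odd $p$ the Cartier operator is governed by the
$p$-th power components of $f^{p-1}$, and these do not vary freely as $A$ and
the $B_j$ do.

\end{document}
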